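\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{frontmatter}

\title{On the exponential decay of the error of a nodal observer for gas networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slow gas flow in a pipeline network is described by semilinear hyperbolic systems that are coupled at the nodes of a graph. Gugat, Giesselmann and Kunkel proved that an observer driven by nodal measurements synchronizes exponentially with such a flow, provided that every pipe has an observed end. We give a short, self-contained proof of their theorem. A Lyapunov function with affine weights yields one estimate for a linear system. Applied to the error, it gives the decay in $L^2$. Applied to the difference quotients of the error, it gives the decay in $H^1$. The constants are explicit, and the original restriction on friction and pipe lengths for the decay in $H^1$ is not needed.
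\end{abstract}

\begin{keyword}
Gas network, nodal observer, semilinear hyperbolic system, Lyapunov function, affine weights, exponential synchronization
\MSC[2010] 35L04 \sep 93D30
\end{keyword}

\end{frontmatter}

\section*{Introduction}

In a gas network, measurements are taken at isolated points, while the state is needed along the whole length of the pipes. For a semilinear model with quadratic friction, Gugat, Giesselmann and Kunkel \cite{GGK} constructed an observer that receives data at the nodes, with a parameter $\mu^v\in[-1,1]$ at each node $v$. Their main result \cite[Theorem~4]{GGK} assumes that every pipe has an end with $|\mu^v|<1$ and has two parts. First, the observer error decays exponentially in $L^2$. Second, for more regular solutions and under a restriction on friction and pipe lengths, so does its time derivative. The proof rests on two observability inequalities, one for each part. These are derived from energy estimates in the space direction and from estimates along the characteristics. They are then combined with energy estimates in time and iterated over time windows.

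In this paper we derive both parts from one differential inequality. We give the two Riemann invariants the weights $1+\phi$ and $1-\phi$, where $\phi$ is affine and decreasing on each pipe, has size $\varepsilon$, and vanishes at the unobserved nodes. The slope of $\phi$ produces a gain of order $\varepsilon$. Since the friction is monotone, completing a square shows that it produces a loss of order at most $\varepsilon^2$. So the gain dominates for small $\varepsilon$, however long the pipes are. The time derivative of the error solves a system of the same type, forced by the error itself, whose decay is then already known. No observability inequality, iteration or approximation by smoother solutions is required.

The tools are classical. Perturbing the energy by a small multiple of a term with an affine multiplier is the multiplier method for the wave equation, see Morawetz \cite{Mor} and Komornik and Zuazua \cite{KZ}. A recent construction of a strict Lyapunov function for the locally damped wave equation is due to Coron \cite{Cor}. For weighted Lyapunov functions in Riemann invariants see Coron, d'Andr\'ea-Novel and Bastin \cite{CAB}, and for systems with source terms see Bastin and Coron \cite{BC} and Hayat and Shang \cite{HS}. Two papers are particularly close to ours. Gugat and Giesselmann \cite{GG} use exponential weights for a nodal observer for a quasilinear model. They obtain decay in $L^2$ for classical solutions if the $\mu^v$ are sufficiently small. Gugat \cite{Gug} introduces hyperbolic weights and suggests their use for observers. He also uses affine weights of the above form, to prove instability on an interval. For linear systems, Giesselmann and Kunkel \cite{GK} determine how many measurement points a network needs. Our contribution is the observation that the multiplier method, with the right nodal values of $\phi$, proves the whole theorem of \cite{GGK}. This includes unobserved nodes, all values $|\mu^v|<1$ at the observed nodes, discontinuous solutions and the decay in $H^1$.

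Section~\ref{sec:model} recalls the model, and Section~\ref{sec:nodes} the node conditions and the observer. The linear estimate is proved in Section~\ref{sec:linear} and the theorem in Section~\ref{sec:decay}.

\section{The semilinear model}
\label{sec:model}

\subsection{The equations along the pipes}

The network is a finite graph $G=(V,E)$. The edge $e$ is a pipe $[0,L^e]$ with diameter $D^e>0$ and friction parameter $\nu^e>0$, and $c>0$ is the sound speed. Put
\[
T_0=\max_{e\in E}\frac{L^e}{c},\qquad \bar\nu=\max_{e\in E}\nu^e .
\]
For a state $w=(w^e_+,w^e_-)_{e\in E}$ we write
\[
\hat w^e=w^e_+-w^e_-,\qquad |w^e|^2=|w^e_+|^2+|w^e_-|^2,\qquad
\|w\|^2=\sum_{e\in E}(D^e)^2\int_0^{L^e}|w^e|^2\,dx .
\]
The Riemann invariants $S^e_\pm$ of the flow satisfy
\begin{equation}
\label{pde}
(\partial_t\pm c\,\partial_x)S^e_\pm=\mp\,\sigma^e(S),\qquad
\sigma^e(S)=\nu^e\,|\hat S^e|\,\hat S^e
\end{equation}
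on $[0,T]\times[0,L^e]$. Here $\hat S^e$ is twice the gas velocity.

To compare two values of the friction term we use
\[
m(r,s)=2\int_0^1|\vartheta r+(1-\vartheta)s|\,d\vartheta .
\]
Since $r|r|$ has the derivative $2|r|$, we have
\begin{equation}
\label{m1}
r|r|-s|s|=m(r,s)\,(r-s),
\end{equation}
and the triangle inequality gives
\begin{equation}
\label{m2}
0\leq m(r,s)\leq|r|+|s|,\qquad |m(r,s)-m(r',s')|\leq|r-r'|+|s-s'| .
\end{equation}

\subsection{Solutions along the characteristics}

As in \cite{GGK}, solutions are bounded functions that satisfy the equations in integrated form along the characteristics. Thus the component with index $\pm$ is absolutely continuous on almost every segment $x\mp ct=\mathrm{const}$, and $\partial_t\pm c\,\partial_x$ is the derivative along that segment. This defines its values almost everywhere on each line $t=\mathrm{const}$ and at both ends of the pipe.

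Let $U$ be any bounded function with this continuity property for which $(\partial_t\pm c\,\partial_x)U$ is integrable. Integrate this derivative along each characteristic across $[0,t]\times[0,L^e]$, and then integrate over the characteristics. By Fubini's theorem, $\int_0^{L^e}U\,dx$ is absolutely continuous in $t$, and for almost every $t$
\begin{equation}
\label{balance}
\frac{d}{dt}\int_0^{L^e}U\,dx=\int_0^{L^e}(\partial_t\pm c\,\partial_x)U\,dx\pm c\,\big(U(t,0)-U(t,L^e)\big).
\end{equation}

\section{The node conditions and the observer}
\label{sec:nodes}

Let $E_0(v)$ be the set of edges that meet at $v\in V$. For $e\in E_0(v)$ we denote the values of $w^e$ at $v$ by
\[
(w^e_{in},w^e_{out})=
\begin{cases}
(w^e_-,w^e_+)(t,0)&\text{if $v$ is the end $x=0$ of $e$},\\
(w^e_+,w^e_-)(t,L^e)&\text{if $v$ is the end $x=L^e$ of $e$}.
\end{cases}
\]
The weighted mean of the incoming values is
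\[
\bar w^v=\frac{\sum_{e\in E_0(v)}(D^e)^2\,w^e_{in}}{\sum_{e\in E_0(v)}(D^e)^2}.
\]
Let numbers $\mu^v\in[-1,1]$, boundary data $u^e$ and initial states $y$, $z$ be given. The original system and the observer of \cite{GGK} are
\[
{\bf (S)}\quad
\begin{cases}
S\text{ solves \eqref{pde}},\quad S(0)=y,\\
S^e_{out}=(1-\mu^v)\,u^e+\mu^v S^e_{in}&\text{if }|E_0(v)|=1,\\
S^e_{out}=2\bar S^v-S^e_{in}&\text{if }|E_0(v)|\geq2,
\end{cases}
\]
\[
{\bf (R)}\quad
\begin{cases}
R\text{ solves \eqref{pde}},\quad R(0)=z,\\
R^e_{out}=(1-\mu^v)\,u^e+\mu^v R^e_{in}&\text{if }|E_0(v)|=1,\\
R^e_{out}=(1-\mu^v)\,S^e_{out}+\mu^v\,(2\bar R^v-R^e_{in})&\text{if }|E_0(v)|\geq2 .
\end{cases}
\]
All node conditions are required for almost every $t$. At a boundary node the mean equals the only incoming value. Hence the error $\delta=R-S$ satisfies a condition of the same form at all nodes:
\[
{\bf (Diff)}\quad
\begin{cases}
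\delta(0)=z-y,\\
\delta^e_{out}=\mu^v\,(2\bar\delta^v-\delta^e_{in}),& v\in V,\ e\in E_0(v),\\
(\partial_t\pm c\,\partial_x)\delta^e_\pm=\mp\big(\sigma^e(R)-\sigma^e(S)\big),& e\in E.
\end{cases}
\]

\begin{lemma}
\label{lem:node}
If $w^e_{out}=\mu^v(2\bar w^v-w^e_{in})$ for all $e\in E_0(v)$, then
\[
\sum_{e\in E_0(v)}(D^e)^2|w^e_{out}|^2=|\mu^v|^2\sum_{e\in E_0(v)}(D^e)^2|w^e_{in}|^2 .
\]
\end{lemma}

This identity also appears in \cite{GGK}.

\textbf{Proof:} We have $|2\bar w^v-w^e_{in}|^2=|w^e_{in}|^2+4\bar w^v(\bar w^v-w^e_{in})$, and the last term has weighted mean zero. $\Box$

\section{An $L^2$--estimate for a linear system on the network}
\label{sec:linear}

From now on we make the assumption of \cite{GGK} on the measurements:
\begin{equation}
\label{cover}
\text{every edge has an end in }\tilde V=\{v\in V:\ |\mu^v|<1\}.
\end{equation}
For a given number $\tilde M>0$ define
\begin{equation}
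\label{eps}
\varepsilon=\min\left\{\min_{v\in\tilde V}\frac{1-|\mu^v|^2}{2},\ \frac{1}{4\bar\nu\tilde MT_0}\right\}\in\Big(0,\frac12\Big],
\qquad \mu_0=\frac{\varepsilon}{3T_0}.
\end{equation}

\begin{lemma}
\label{lem:linear}
Let $a^e(t,x)$ be measurable with $0\leq a^e\leq2\bar\nu\tilde M$, and let $f^e_\pm(t,x)$ be square integrable. Suppose that $w$ satisfies the node conditions of {\bf (Diff)} and
\begin{equation}
\label{linear}
(\partial_t\pm c\,\partial_x)w^e_\pm=\mp\,a^e\,\hat w^e+f^e_\pm,\qquad e\in E,
\end{equation}
on a time interval $[0,T']$. Then for all $t\in[0,T']$
\begin{equation}
\label{estimate}
\mathrm e^{\mu_0t/2}\,\|w(t)\|\leq\sqrt3\left(\|w(0)\|+\int_0^t\mathrm e^{\mu_0s/2}\,\|f(s)\|\,ds\right).
\end{equation}
\end{lemma}

\textbf{Proof:} Put $\varepsilon^v=\varepsilon$ for $v\in\tilde V$ and $\varepsilon^v=0$ otherwise. If the edge $e$ runs from $v_0$ to $v_1$, let $\phi^e$ be the affine function with
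\[
\phi^e(0)=\varepsilon^{v_0},\qquad\phi^e(L^e)=-\varepsilon^{v_1}.
\]
Then $|\phi^e|\leq\varepsilon\leq\frac12$, and \eqref{cover} gives $c\,(\phi^e)'\leq-\varepsilon/T_0$. The inner product
\[
\langle w,f\rangle_\phi=\sum_{e\in E}(D^e)^2\int_0^{L^e}(1+\phi^e)\,w^e_+f^e_++(1-\phi^e)\,w^e_-f^e_-\,dx
\]
satisfies
\begin{equation}
\label{equivalence}
\tfrac12\|w\|^2\leq\|w\|_\phi^2\leq\tfrac32\|w\|^2 .
\end{equation}
Let ${\cal L}(t)=\|w(t)\|_\phi^2$. We apply \eqref{balance} to $U=(1\pm\phi^e)|w^e_\pm|^2$ and use \eqref{linear}. At a node $v$, every outgoing component has the weight $1+\varepsilon^v$ and every incoming component has the weight $1-\varepsilon^v$. Therefore, for almost every $t$,
\[
{\cal L}'=c\sum_{v\in V}N^v+\sum_{e\in E}(D^e)^2\int_0^{L^e}P^e\,dx+2\langle w,f\rangle_\phi,
\]
where
\begin{align*}
N^v&=\sum_{e\in E_0(v)}(D^e)^2\big[(1+\varepsilon^v)|w^e_{out}|^2-(1-\varepsilon^v)|w^e_{in}|^2\big],\\
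P^e&=c\,(\phi^e)'\,|w^e|^2-2a^e\,\hat w^e\big[\hat w^e+\phi^e\,(w^e_++w^e_-)\big].
\end{align*}
By \eqref{eps} we have $(1+\varepsilon^v)|\mu^v|^2\leq|\mu^v|^2+\varepsilon^v\leq1-\varepsilon^v$. So Lemma~\ref{lem:node} gives $N^v\leq0$. In the pipes we use $-2r(r+s)\leq s^2/2$, then $(w^e_++w^e_-)^2\leq2|w^e|^2$, and finally \eqref{eps}:
\begin{align*}
P^e&\leq-\frac{\varepsilon}{T_0}\,|w^e|^2+\frac{a^e}{2}\,(\phi^e)^2\,(w^e_++w^e_-)^2\\
&\leq\Big(-\frac{\varepsilon}{T_0}+2\bar\nu\tilde M\varepsilon^2\Big)|w^e|^2
\leq-\frac{\varepsilon}{2T_0}\,|w^e|^2 .
\end{align*}
With \eqref{equivalence} and the Cauchy--Schwarz inequality we obtain
\[
{\cal L}'\leq-\mu_0\,{\cal L}+2\,\|f\|_\phi\,\sqrt{\cal L}.
\]
Hence for $\eta>0$ the derivative of $(\eta+\mathrm e^{\mu_0t}{\cal L})^{1/2}$ is at most $\mathrm e^{\mu_0t/2}\|f\|_\phi$. Integrating, letting $\eta\to0$ and using \eqref{equivalence} gives \eqref{estimate}. $\Box$

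\section{Exponential decay of the observer error}
\label{sec:decay}

We now apply Lemma~\ref{lem:linear} once for each part of the theorem. By $\partial_t\delta(t)$ we mean the derivative of $t\mapsto\delta(t)$ in $L^2$, taken one-sided at $0$ and $T$.

\begin{theorem}
\label{main}
Assume \eqref{cover}. Let $T>0$, and let $S$ and $R$ be $L^\infty$-solutions of {\bf (S)} and {\bf (R)} on $[0,T]$ such that, almost everywhere on all edges,
\begin{equation}
\label{boundM}
|S^e_+-S^e_-|\leq\tilde M,\qquad|R^e_+-R^e_-|\leq\tilde M .
\end{equation}
Then with $\mu_0>0$ from \eqref{eps} we have
\begin{equation}
\label{decay0}
\|\delta(t)\|^2\leq3\,\mathrm e^{-\mu_0t}\,\|\delta(0)\|^2\qquad\text{for all }t\in[0,T].
\end{equation}

Suppose also that, for some $\tilde B<\infty$ and all $e\in E$,
\begin{equation}
\label{boundB}
\|\partial_t(S^e_+-S^e_-)\|_{L^\infty((0,T)\times(0,L^e))}\leq\tilde B .
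\end{equation}
Let $\mu_1\in(0,\mu_0)$ and $\tilde C=3+\big(12\,\bar\nu\tilde B/(\mu_0-\mu_1)\big)^2$. Then
\begin{equation}
\label{decay1}
\|\partial_t\delta(t)\|^2\leq\tilde C\,\mathrm e^{-\mu_1t}\,\big(\|\partial_t\delta(0)\|^2+\|\delta(0)\|^2\big)
\end{equation}
whenever the two derivatives exist. In particular, if $\delta$ is an $H^1$-solution, then \eqref{decay1} holds for all $t\in[0,T]$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} contains \cite[Theorem~4]{GGK}. There the data are assumed to be so small that solutions with \eqref{boundM} exist, and we use nothing else about the data. In the second part of that theorem $S\in C([0,T],W^{1,\infty})$ on each edge, which implies \eqref{boundB} by \eqref{pde}, and the error is an $H^1$-solution. The additional inequality that is imposed there on $T_0$, $\nu^e$, $\tilde M$, $\tilde B$ and $\mu^v$ is not needed, nor is the condition $T>2T_0$. Our constants do not depend on $T$, and they depend on the solutions only through $\tilde M$ and $\tilde B$.
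\end{remark}

\begin{remark}
By {\bf (Diff)} and \eqref{m1}, \eqref{m2} we have $c\,\|\partial_x\delta\|\leq\|\partial_t\delta\|+4\bar\nu\tilde M\|\delta\|$. So the full $H^1$-norm of the error decays exponentially, for arbitrary pipe lengths.
\end{remark}

{\bf Proof of Theorem~\ref{main}.}

{\bf Step 1 (The error).} By \eqref{m1}, the error $\delta$ solves \eqref{linear} with $a^e=\nu^e\,m(\hat R^e,\hat S^e)$ and $f=0$. By \eqref{m2} and \eqref{boundM} we have $0\leq a^e\leq2\bar\nu\tilde M$. Lemma~\ref{lem:linear} gives \eqref{decay0}.

{\bf Step 2 (The time derivative).} For $0<h<T$ let $\partial_t^hg(t)=(g(t+h)-g(t))/h$. The function $w=\partial_t^h\delta$ satisfies the node conditions of {\bf (Diff)} on $[0,T-h]$, since these are linear and do not depend on $t$. Put
\[
a^e(t)=\nu^e\,m\big(\hat R^e(t+h),\hat R^e(t)\big),\qquad
b^e(t)=\nu^e\,m\big(\hat S^e(t+h),\hat S^e(t)\big).
\]
Again $0\leq a^e\leq2\bar\nu\tilde M$. By \eqref{m1},
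\[
\partial_t^h\big(\sigma^e(R)-\sigma^e(S)\big)
=a^e\,\partial_t^h\hat R^e-b^e\,\partial_t^h\hat S^e
=a^e\,\hat w^e+(a^e-b^e)\,\partial_t^h\hat S^e .
\]
Thus $w$ solves \eqref{linear} with $f^e_\pm=\mp(a^e-b^e)\,\partial_t^h\hat S^e$. From \eqref{m2} and \eqref{boundB} we get $|f^e_\pm(t)|\leq\bar\nu\tilde B\,(|\hat\delta^e(t+h)|+|\hat\delta^e(t)|)$. Since $|\hat\delta^e|^2\leq2|\delta^e|^2$, Step~1 yields
\[
\|f(t)\|\leq2\,\bar\nu\tilde B\,\big(\|\delta(t+h)\|+\|\delta(t)\|\big)
\leq4\sqrt3\,\bar\nu\tilde B\,\mathrm e^{-\mu_0t/2}\,\|\delta(0)\| .
\]
Lemma~\ref{lem:linear} now gives, for all $t\in[0,T-h]$,
\begin{equation}
\label{quotient}
\|\partial_t^h\delta(t)\|\leq\mathrm e^{-\mu_0t/2}\,\Big(\sqrt3\,\|\partial_t^h\delta(0)\|+12\,\bar\nu\tilde B\,t\,\|\delta(0)\|\Big).
\end{equation}
Let $h\to0$. (For $t=T$, use \eqref{quotient} at $T-h$.) With the Cauchy--Schwarz inequality we obtain
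\[
\|\partial_t\delta(t)\|^2\leq\big(3+(12\,\bar\nu\tilde B\,t)^2\big)\,\mathrm e^{-\mu_0t}\,\big(\|\partial_t\delta(0)\|^2+\|\delta(0)\|^2\big).
\]
This implies \eqref{decay1}, because $s^2\leq\mathrm e^s$ for $s=(\mu_0-\mu_1)t\geq0$. Finally, an $H^1$-solution $\delta\in C([0,T],H^1)$ belongs to $C^1([0,T],L^2)$ by the equation in {\bf (Diff)}, so its derivative exists at every $t$. $\Box$

\begin{remark}
The regularity of the error need not be known in advance. Assume \eqref{boundM} and \eqref{boundB}, and let $\delta(0)$ be in $H^1$ on each edge and satisfy the node conditions of {\bf (Diff)}. Denote by
\[
\dot\delta^e_\pm(t)=\mp c\,\partial_x\delta^e_\pm(t)\mp\big(\sigma^e(R)-\sigma^e(S)\big)(t)
\]
the time derivative as given by the equation. The function $w=\delta-\delta(0)$ solves \eqref{linear} with $a^e=0$ and $f^e_\pm=\mp c\,\partial_x\delta^e_\pm(0)\mp(\sigma^e(R)-\sigma^e(S))$. Lemma~\ref{lem:linear} first gives $\|w(h)\|=O(h)$. Hence $f(s)\to\dot\delta(0)$ in $L^2$ as $s\to0$, and the lemma then gives $\limsup_{h\to0}\|\partial_t^h\delta(0)\|\leq\sqrt3\,\|\dot\delta(0)\|$. By \eqref{quotient}, $\delta$ is Lipschitz continuous with values in $L^2$, and thus differentiable almost everywhere, with derivative $\dot\delta$. So \eqref{decay1} holds for $\dot\delta$ and almost every $t$, with the constant $3\tilde C$. Since $\dot\delta$ is continuous in $t$ with values in the distributions, the bound extends to all $t\in[0,T]$.
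\end{remark}

\section{Conclusion}

Both parts of the synchronization theorem of \cite{GGK} follow from a single Lyapunov function with affine weights. The argument uses the dissipation at the observed nodes and the monotonicity of the friction. The derivative estimate treats the error as a known decaying source, and for this reason the decay in $H^1$ holds without a restriction on the friction or on the lengths of the pipes.

\end{document}
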